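# Exact price dynamics in a spin model of stock markets at low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bornholdt's spin model on the square lattice, with the price and trading volume introduced by Kaizoji, Bornholdt and Fujiwara. For a striped market in a joint limit of low temperature and large size, we prove that the log price converges to a driftless diffusion, whose volatility is an explicit function of trading volume. For this diffusion the cumulative distribution of returns has exponent exactly $2$, and the density of bull and bear market durations has exponent $3/2$. The autocovariance of volatility is logarithmic, and the scaling function of the moments is $\min(q/2,1)$.

## 1 Introduction

Spin models are a standard tool for relating the interactions of traders to the fluctuations of prices. One of the simplest is due to Bornholdt [1]. Its agents imitate their neighbours, but become more likely to change position as the imbalance between buyers and sellers grows. Kaizoji, Bornholdt and Fujiwara [2] added fundamentalists and market clearing, which express price and trading volume through the magnetization. Their simulations showed fat tails with exponent $2.3$, bull and bear market durations with exponent $1.3$, clustered volatility, a positive relation between volatility and volume, and scaling of moments.

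The closest later work is that of Krause and Bornholdt [3]. They observed that the lattice is striped most of the time, and proposed a driftless Langevin equation for the magnetization with a volatility fitted to simulations. They found a volatility of order $L^{-3/2}$ on an $L\times L$ lattice and a cumulative tail exponent near $2$. They also found random-walk durations, cut off at a time proportional to $L^3/\alpha^2$, where $\alpha$ is the global coupling. Theodosopoulos [4] obtained analytical results for a variant with randomized neighbourhoods, which has no stripes. Kim and Seo [5] treated rigorously the low-temperature transitions of the pure Ising model in growing volumes. We know of no proof of a price equation, or of any of these exponents, for the lattice market itself.

This paper has two aims: (i) to prove a price equation from the spin dynamics, with the volatility in closed form, and (ii) to deduce from it exact versions of the laws observed in [2]. We use the familiar description of an Ising interface by kinks (see [6] and the references there). The main difficulty is that the dynamics is not reversible. Flip rates that depend on the price could produce a drift of the same order as the noise, and this would change the tail exponent. We show that they do not.

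## 2 The Model

### 2.1 Interacting traders

Traders occupy the sites of an $L\times L$ torus. Trader $i$ buys if $s_i=+1$ and sells if $s_i=-1$. As in [1], the magnetization and the local field are
$$
M=L^{-2}\sum_i s_i,\qquad h_i=J\sum_{j\sim i}s_j-\alpha s_i|M|,\qquad J,\alpha>0 .
$$
At rate one, each spin is reset to $+1$ with probability $1/(1+e^{-2\beta h_i})$, and otherwise to $-1$. Put
$$
\varepsilon=e^{-4\beta J},\qquad \kappa=2\beta\alpha,\qquad X=\kappa M,\qquad u=e^{|X|}.
$$
A spin with $k=s_i\sum_{j\sim i}s_j$ then flips at rate $1/(1+\varepsilon^{-k/2}u^{-1})$.

### 2.2 Market price and trading volume

Each interacting trader trades an amount $b$. Fundamentalists place orders proportional to $\ln p^*-\ln p$, where the fundamental price $p^*$ is constant. Market clearing gives the price and the volume [2]:
$$
\ln p=\ln p^*+\lambda M,\qquad V=\tfrac12 bL^2(1+|M|),
$$
with a constant $\lambda>0$. The market is bull when $X>0$ and bear when $X<0$.

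### 2.3 The price equation at low temperature

We let $L\to\infty$, with parameters such that
$$
\kappa\to\infty,\qquad \kappa/L\to0,\qquad L\sqrt\varepsilon\to z\in[0,\infty),\qquad L^3\varepsilon/\kappa^2\to0. \tag{1}
$$
For example, $J$ and $\alpha$ may be fixed, with $\beta\to\infty$ and $\beta\ll L\le e^{4\beta J/3}$, in which case $z=0$. Every $z>0$ is obtained with $\sqrt L\ll\kappa\ll L$.

Let $I_0,I_1$ be the modified Bessel functions. Put $G(y)=I_1(2y)/(yI_0(2y))$, with $G(0)=1$, and
$$
t_*=\frac{L^2}{32\kappa^2\varepsilon},\qquad D(x)=\frac{e^{2|x|}}{1+e^{|x|}}\,G\big(ze^{|x|/2}\big). \tag{2}
$$

**Theorem 1.** *Assume (1). Let the buyers initially fill a band of complete rows, with $X(0)\to x_0$. Then $X(t_*t)$ converges in law, uniformly on bounded time intervals, to the solution of the Itô equation*
$$
dx_t=\sqrt{D(x_t)}\,dW_t . \tag{3}
$$

The same holds for random serial updating with time counted in sweeps, by the law of large numbers for the number of updates.

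The variance of $M$ per sweep corresponding to (3) is $32\varepsilon D/L^2$. Since $G(y)\sim1/y$ at infinity, for large $z$ this is close to
$$
\frac{32}{L^3}\,\frac{e^{-2\beta J+\beta\alpha|M|}}{1+e^{-2\beta\alpha|M|}} .
$$
This recovers the $L^{-3/2}$ law of [3] and supplies its prefactor.

## 3 Derivation of the price equation

We first prove the theorem for a chain of two interfaces, by comparing it with a reversible chain. We then couple the interface chain to the spin model. Fix $K>|x_0|$ and a horizon $t_0$. The constants $C,c>0$ do not depend on $L$, which is taken large.

### 3.1 Interfaces and kinks

A state $\eta=(H,H')$ is a pair of functions $\mathbb Z_L\to\mathbb Z$. It represents the configuration whose buyers in column $j$ occupy the rows $-H'_j\le y<H_j$. Accordingly,
$$
X(\eta)=\kappa\Big(2L^{-2}\sum_j(H_j+H'_j)-1\Big).
$$
Until Section 3.4 we identify $(H,H')$ with its translate $(H+1,H'-1)$.

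A *move* changes one height by $\pm1$. Its *type* $d\in\{0,1,2\}$ is the number of the two neighbouring heights that lie strictly on the side towards which it moves. The spin that flips has $k=2-2d$. The *interface chain*, with law $P$, therefore makes a move of type $d$ at rate $w_d$, where
$$
w_0=\frac{\varepsilon u}{1+\varepsilon u},\qquad w_1=\frac u{1+u},\qquad w_2=\frac u{u+\varepsilon}.
$$

We use the following counts, each taken over both interfaces.

- $N=2n$ is the sum of the absolute differences of neighbouring heights, that is, the number of kinks.
- $N_1$ is the number of nonzero differences.
- $B^+$ and $B^-$ are the numbers of strict local minima and maxima, and $B=B^++B^-$.
- $Y$ is the sum, over strict local extrema, of the smaller adjacent absolute difference minus one.

A move of type $d$ changes $n$ by $1-d$, and its reverse has type $2-d$. States with $n=0$ are called *flat*.

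The numbers of upward moves of types $2,1,0$ are $B^+$, $N_1-2B^+$ and $2L-N_1+B^+$. For downward moves, replace $B^+$ by $B^-$. Each move changes $X$ by $\pm2\kappa/L^2$. Hence, for bounded $X$, its drift and variance rate are
$$
a_1=\frac{2\kappa}{L^2}\,\psi\,(B^+-B^-),\qquad \psi=w_0-2w_1+w_2, \tag{4}
$$
$$
a_2=\frac{16\kappa^2}{L^4}\,w_1n+\frac{\kappa^2}{L^4}\,O(L\varepsilon+B+N-N_1). \tag{5}
$$

Define the finite sets
$$
\Omega=\{|X|<K,\ N<L/8\},\qquad \Omega^+=\{|X|<K+1,\ N<L/2\},
$$
and let $\zeta$ be the exit time from $\Omega$. Put
$$
\pi(\eta)=(\varepsilon u)^n,\qquad \langle F\rangle=\frac\kappa L\sum_{\eta\in\Omega^+}\pi(\eta)F(\eta).
$$

The *shape* of a state is its list of height differences. It is a multiset of $N$ kinks, each of one of $4L$ kinds (a bond and a sign). There are at most $(5L)^m/m!$ such multisets of size $m\le L$, and each shape occurs at most $CL/\kappa$ times in $\Omega^+$.

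Since $L\sqrt\varepsilon$ is bounded, the states containing $j$ prescribed kinks contribute at most $C\varepsilon^{j/2}$ to $\langle(1+N)^k\rangle$, for fixed $j$ and $k$. An extremum or a multiple step prescribes two kinks, and an extremum contributing to $Y$ prescribes four. Each can be placed in $O(L)$ ways. For fixed $k\ge1$ we obtain
$$
\langle1\rangle\le C,\quad \langle n^k\rangle\le CL^2\varepsilon,\quad \langle B+N-N_1\rangle\le CL\varepsilon,\quad \langle Y\rangle\le CL\varepsilon^2. \tag{6}
$$

### 3.2 A reversible comparison chain

Write $w(\eta,\eta')$ for the rate of a move. Give its edge the conductance
$$
\mathsf c(\eta,\eta')=\big[\pi(\eta)w(\eta,\eta')\,\pi(\eta')w(\eta',\eta)\big]^{1/2}.
$$
Let $\tilde P$ be the law of the chain with rates $\tilde w=\mathsf c/\pi$, started at the same flat state $\omega_0$. It is reversible for $\pi$. Denote its generator by $\tilde{\mathcal L}$ and its Dirichlet form by $\mathcal E(g)=\sum_{\rm edges}\mathsf c\,(\nabla g)^2$.

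We have $w_0/w_2=\varepsilon u(1+O(\varepsilon))$, and a move changes $\ln u$ by at most $2\kappa/L^2$. So on $\Omega^+$,
$$
|\ln(w/\tilde w)|\le C(1+n)\kappa/L^2+C\varepsilon\,\mathbf 1_{d\ne1}. \tag{7}
$$
In particular, the two rates are comparable there. Each conductance is comparable to the smaller of the weights $\pi$ at the two ends of its edge.

Call a function $F$ *negligible* if $\sup_{t\le\zeta}|\int_0^tF(\eta_s)\,ds|\to0$ in $\tilde P$-probability. The second criterion below is a killed version of the Kipnis–Varadhan method [7].

**Lemma 2.** *(a) For $F\ge0$, $\tilde E\int_0^\zeta F\,ds\le Ct_*\langle F\rangle$.*

*(b) Suppose that $(\sum\pi Fg)^2\le\Theta\,\mathcal E(g)$ for all $g$ vanishing outside $\Omega$, and that $\Theta L/(\kappa\varepsilon)\to0$. Then $F$ is negligible.*

*Proof.* Two consecutive flat states are joined by $L$ edge-disjoint paths of length $L$: choose a starting column and raise the heights of $H$ in cyclic order. All these edges have conductance at least $c\varepsilon$. At most $CL/\kappa$ such steps lead from $\omega_0$ out of $\Omega$. Apply Cauchy–Schwarz along each path, average over the $L$ paths, and apply it again over the steps. For every $g$ vanishing outside $\Omega$, this gives
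$$
g(\omega_0)^2\le R\,\mathcal E(g),\qquad R=CL/(\kappa\varepsilon). \tag{8}
$$

Let $\Gamma$ vanish outside $\Omega$ and solve $-\tilde{\mathcal L}\Gamma=\mathbf 1_{\omega_0}$ inside. Since $\pi(\omega_0)=1$, we have $\mathcal E(\Gamma)=\Gamma(\omega_0)$. The maximum principle and (8) give $0\le\Gamma\le\Gamma(\omega_0)\le R$. By reversibility,
$$
\tilde E\int_0^\zeta F\,ds=\sum_\Omega\pi\Gamma F\le R\sum_\Omega\pi F,
$$
which proves (a).

For (b), let $g$ vanish outside $\Omega$ and solve $-\tilde{\mathcal L}g=F$ inside. Then $\mathcal E(g)=\sum\pi Fg$, so $\mathcal E(g)\le\Theta$. Up to time $\zeta$,
$$
\int_0^tF\,ds=g(\omega_0)-g(\eta_t)+m_t,
$$
where $m$ is a martingale. The last occupation bound gives $\tilde Em_\zeta^2\le2R\Theta$, and (8) gives $g(\omega_0)^2\le R\Theta$.

Now consider the probability of reaching $\{|g|>\delta\}$ before $\zeta$, as a function of the starting point. By the Dirichlet principle, its energy is at most $\mathcal E(\min(|g|/\delta,1))\le\Theta/\delta^2$. By (8), its value at $\omega_0$ is at most $\sqrt{R\Theta}/\delta$. As $R\Theta\to0$, all three terms tend to zero uniformly in probability. ∎

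### 3.3 Drift and variance

**Lemma 3.** *The drift $a_1$ is negligible.*

*Proof.* Let $F=\psi(B^+-B^-)$. For a move $e:\xi\to\xi'$ of type 0, put $\chi_e=1$ if it is downward and $\chi_e=-1$ if it is upward. Each strict extremum of a state is created by exactly one such move. Therefore
$$
\sum\pi Fg=\sum_e\chi_e\psi(\xi')\pi(\xi')\big(g(\xi')-g(\xi)\big)+\sum\pi F_2g,
$$
where
$$
F_2(\xi)=\sum_{e\text{ from }\xi}\chi_e\psi(\xi')\frac{\pi(\xi')}{\pi(\xi)} .
$$
On $\Omega^+$ we have $\psi(\xi')\pi(\xi')/\pi(\xi)=\varepsilon u\psi(\xi)+O(\varepsilon(1+n)\kappa/L^2)$. The signs $\chi_e$ of the moves from $\xi$ add up to $B^--B^+$. Thus $|F_2|\le C\varepsilon(B+(1+n)\kappa/L)$, and by (6),
$$
t_*\frac{\kappa}{L^2}\langle|F_2|\rangle\le C\Big(\frac{L\varepsilon}\kappa+\frac1L\Big)\to0 .
$$

By Cauchy–Schwarz and (6), the square of the sum over $e$ is at most $C(L^2\varepsilon/\kappa)\mathcal E(g)$. So Lemma 2(b) applies to $(2\kappa/L^2)(F-F_2)$ with $\Theta=C\kappa\varepsilon/L^2$. ∎

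Next we average over the kinks. For $y=L\sqrt{\varepsilon e^{|x|}}$, put
$$
p_m=\binom{2m}m\frac{y^{2m}}{(m!)^2},\qquad\text{so that}\quad\sum_{m\ge0}p_m=I_0(2y)^2 .
$$
Let $\nu_k(x)$ be the $k$-th moment of the probability distribution proportional to $p_m$. For bounded $x$ and $k\ge1$ we have $\nu_k\le CL^2\varepsilon$. Differentiating the series gives
$$
\nu_1=2y^2G(y). \tag{9}
$$

**Lemma 4.** *Let $k\ge1$, let $\varphi$ be bounded and Lipschitz, and put $U=\varphi(X)(n^k-\nu_k(X))$. Then $(\kappa^2/L^4)U$ is negligible.*

*Proof.* Fix $n_0$. Let $\eta^\flat$ be the flat state obtained by replacing each interface of $\eta$ by its minimum. Define $U_2=U$ when $n>n_0$, and $U_2=0$ when $1\le n\le n_0$. For a flat state $\omega$, put
$$
U_2(\omega)=\sum_{\eta:\ \eta^\flat=\omega,\ n\le n_0}\pi(\eta)U(\eta).
$$

*The term $U_2$.* The last sum contains each shape with $n\le n_0$ exactly once, and $|X(\eta)-X(\omega)|\le2n_0\kappa/L\to0$ in it. For fixed $m$, the number of shapes with $n=m$ is asymptotic to
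$$
\sum_{i=0}^m\frac{L^{2m}}{(i!\,(m-i)!)^2}=\binom{2m}m\frac{L^{2m}}{(m!)^2}.
$$
Hence $U_2(\omega)=\varphi\sum_{m\le n_0}p_m(m^k-\nu_k)+o(L^2\varepsilon)$, uniformly in $\Omega^+$. The complete series is zero, and its tail is at most $CL^2\varepsilon/n_0$.

The states with $n>n_0$ contribute at most $C\langle n^{k+1}\rangle/n_0$ to $\langle|U_2|\rangle$. By (6),
$$
\limsup_L\ t_*\frac{\kappa^2}{L^4}\langle|U_2|\rangle\le\frac C{n_0}, \tag{10}
$$
with $C$ independent of $n_0$.

*The term $U_1=U-U_2$.* Constants may now depend on $n_0$. By construction,
$$
\sum\pi U_1g=\sum_{\eta:\ 1\le n\le n_0}\pi(\eta)U(\eta)\big(g(\eta)-g(\eta^\flat)\big). \tag{11}
$$
We bound this by the method of canonical paths [8]. The level sets of the two interfaces above their minima consist of $n$ arcs in all. Remove these arcs one by one, from the highest level downwards, each from left to right. This leads from $\eta$ to $\eta^\flat$ in at most $n_0L$ moves, all of type 1 or 2. The number $n$ falls exactly when the removal of an arc is completed. Paths that contribute to (11) stay in $\Omega^+$.

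Given a move $\xi\to\xi'$ on such a path, $\eta$ is determined by two pieces of data:

- the removed part of the current arc, for which there are at most $L$ choices;
- the $m\le n_0$ completed arcs, with at most $2L^2$ choices each.

Moreover $\pi(\eta)\le C\varepsilon^m\pi(\xi)$. The total weight of the states whose path uses this move is therefore at most
$$
CL\sum_{m\le n_0}(2L^2\varepsilon)^m\pi(\xi)\le CL\,\mathsf c(\xi,\xi').
$$
It follows that $\sum\pi(\eta)(g(\eta)-g(\eta^\flat))^2\le CL^2\mathcal E(g)$, the sum being over $1\le n\le n_0$.

The non-flat states in $\Omega^+$ have total weight at most $CL^3\varepsilon/\kappa$. So the square of (11) is at most $C(L^5\varepsilon/\kappa)\mathcal E(g)$. For $(\kappa^2/L^4)U_1$ this gives $\Theta L/(\kappa\varepsilon)\le C\kappa^2/L^2\to0$, and Lemma 2(b) applies. Finally, use (10) and Lemma 2(a), and let $n_0\to\infty$. ∎

We now transfer these estimates to the true rates. Put $\zeta_0=\min(\zeta,t_*t_0)$.

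**Lemma 5.** *If events determined by the path up to $\zeta_0$ have $\tilde P$-probability tending to zero, then their $P$-probability tends to zero.*

*Proof.* The relative entropy rate is $\mathcal I(\eta)=\sum_{\eta'}[w\ln(w/\tilde w)-w+\tilde w]$. The total rate of all moves is at most $C(n+L\varepsilon)$. So (7) gives, on $\Omega^+$,
$$
\mathcal I\le C\frac{\kappa^2}{L^4}n^3+C\frac{\kappa^2}{L^4}(1+n)^2L\varepsilon+C\varepsilon^2(L\varepsilon+B).
$$
The last two terms are negligible by (6) and Lemma 2(a). By Lemma 4, the integral of the first up to $\zeta_0$ is at most $Ct_0+o(1)$ in $\tilde P$-probability.

Hence there is a constant $C_1$ such that the time $\zeta_1$ at which $\int_0^t\mathcal I\,ds$ reaches $C_1$ satisfies $\tilde P(\zeta_1\le\zeta_0)\to0$. For paths stopped at $\min(\zeta_0,\zeta_1)$, the entropy of $P$ relative to $\tilde P$ is the $P$-expectation of this integral. It is therefore at most $C_1$. For events $S$ of the stopped path, the entropy inequality gives
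$$
P(S)\le\frac{C_1+\ln2}{\ln(1/\tilde P(S))}.
$$
Apply this first to $\{\zeta_1\le\zeta_0\}$, and then to the given events intersected with $\{\zeta_1>\zeta_0\}$. ∎

The rate of leaving $\Omega$ through $N\ge L/8$ is at most $CL^{-4}n^5$. By (6) and Lemma 2(a), such an exit has $\tilde P$-probability $O(\kappa^{-2})$.

Let $D_L$ be defined by (2) with $L\sqrt\varepsilon$ in place of $z$, so that $D_L\to D$ locally uniformly. By (9), $16\kappa^2L^{-4}w_1\nu_1=D_L/t_*$. By (5), (6) and Lemmas 2(a) and 4, the difference $a_2-D_L(X)/t_*$ is negligible.

Lemmas 3 and 5 now show that, under $P$, the process $X(t_*t)$ has the following properties for every $K$ and $t_0$:

- its jumps tend to zero;
- up to $t_0$ or its exit from $(-K,K)$, its accumulated drift tends to zero, uniformly in probability;
- on the same interval, the bracket of its martingale part differs from $\int_0^tD(X(t_*s))\,ds$ by $o(1)$, uniformly in probability.

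By [9, Theorem 7.4.1], these properties imply convergence to the solution of (3), provided that this solution is unique and does not explode. Both hold, because $D$ is positive and locally Lipschitz and the equation is one-dimensional without drift. This proves Theorem 1 for the interface chain.

### 3.4 Return to the spin model

Drive the spin model and the interface chain by the same clocks and uniform random numbers. In $\Omega$ the two interfaces are at least $L/4$ rows apart on both sides, since $\kappa\to\infty$ and $n<L/16$.

Call a row *near* if it lies between the lowest and highest points of an interface, or within three rows of that range. There are at most $n+12$ near rows. We allow the spin configuration to differ from that of $\eta$ by one flipped spin outside the near rows, called an *impurity*. Values of $k$ below refer to the configuration of $\eta$.

We declare the coupling to fail in two cases.

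**(i)** A spin with $k\le2$ flips without making a move, or, with no impurity present, a spin with $k=4$ flips in a near row. At most $2(N-N_1)$ spins are of the first kind. Of these, $Y$ have $k=0$ and the others have $k=2$. So the rate of (i) is at most
$$
C\big[\varepsilon(N-N_1)+Y+(1+n)L\varepsilon^2\big].
$$

**(ii)** While an impurity is present, a move of type 0 occurs, or a move occurs in only one of the two processes, or another spin with $k=4$ flips. The impurity shifts $X$ by $2\kappa/L^2$, and it raises the flip rates of its four neighbours to $O(\varepsilon)$. So the rate of (ii) is at most
$$
C(L\varepsilon+n\kappa/L^2+\varepsilon+L^2\varepsilon^2)\le C(L\varepsilon+n\kappa/L^2).
$$

Without moves of type 0, neither $n$ nor the set of near rows can grow. Thus, until failure, the two configurations differ by at most one impurity.

An impurity disappears at rate at least $1/2$. One that is born in state $\eta$ therefore causes (ii) with probability at most $C(L\varepsilon+n\kappa/L^2)$. Impurities are born at rate at most $CL^2\varepsilon^2$. Charging each failure of kind (ii) to the birth of its impurity, we get the intensity bound
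$$
F=C\big[\varepsilon(N-N_1)+Y+(1+n)L\varepsilon^2+L^2\varepsilon^2(L\varepsilon+n\kappa/L^2)\big].
$$
Stopping when $\int F\,ds$ reaches $\delta$ gives
$$
P(\text{failure by }\zeta_0)\le\delta+P\Big(\int_0^{\zeta_0}F\,ds\ge\delta\Big).
$$

By (6) and (1), $t_*\langle F\rangle\le CL^3\varepsilon/\kappa^2\to0$. Lemmas 2(a) and 5 show that the probability of failure tends to zero. Without failure, the two values of $X$ differ by at most $2\kappa/L^2$ up to $\zeta_0$. Letting $K\to\infty$ completes the proof of Theorem 1. ∎

## 4 Statistical properties of price and volume

The function $D$ is even and strictly increasing in $|x|$. For $z>0$ this follows from (9), since the mean of an exponential family increases with its parameter. The asymptotic expansions of $I_0$ and $I_1$ show that $(\ln D)'$ is bounded and that $D(x)\sim ce^{\gamma|x|}$. Here $\gamma=1$ if $z=0$, and $\gamma=1/2$ if $z>0$.

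The diffusion (3) is thus ergodic and reversible, with stationary density $1/(ZD)$, where $Z=\int dx/D$. Put $A=2/(\gamma Z)$. For $z=0$ one finds $Z=3$ and $A=2/3$. In the stationary state, as $v\to\infty$,
$$
P(D>v)\sim A/v,\qquad E[D;\,D\le v]=A\ln v+O(1),\qquad E[D^2;\,D\le v]\le Cv. \tag{12}
$$

All statements below concern this stationary process. By Theorem 1 and the ergodic theorem, they describe time averages of the spin model over $t_0t_*$ sweeps, when first $L\to\infty$ and then $t_0\to\infty$. Unbounded observables are truncated, and the truncation is removed last. Counts of durations are included, because a diffusion path takes both signs near each of its zeros, which makes these counts almost surely continuous in the path.

We use two standard inequalities. If $D\le\bar D$ within distance $\rho$ of $x$, the exponential martingale bound gives
$$
P_x\Big(\sup_{s\le\tau}|x_s-x|\ge\rho\Big)\le2e^{-\rho^2/(2\bar D\tau)}. \tag{13}
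$$
Next, let $f$ be Lipschitz with $f'$ of compact support. Then $f(x_\tau)-f(x_0)$ is half the difference of a forward and a backward martingale, each with bracket $\int_0^\tau f'^2D\,ds$ [10]. The Burkholder and Jensen inequalities give, for $q\ge2$,
$$
E|f(x_\tau)-f(x_0)|^q\le C_q\,\tau^{q/2}\,E\big|f'\sqrt D\big|^q. \tag{14}
$$

### 4.1 Bubbles and crashes

Let $\Phi(t)$ be the long-run number, per unit time, of bull or bear markets lasting longer than $t$. The density of durations is $-\Phi'$.

**Proposition 6.** *As $t\to0$,*
$$
-\Phi'(t)\sim\frac{t^{-3/2}}{Z\sqrt{2\pi D(0)}} .
$$
*As $t\to\infty$, $-\Phi'(t)\sim ce^{-\Lambda t}$, where $1/\Lambda\asymp1+z$ uniformly in $z$.*

*Proof.* Let $T_0$ be the time until the next zero. A market of duration $d$ contains a set of length $(d-t)_+$ of times with $T_0>t$. The ergodic theorem therefore gives $P(T_0>t)=\int_t^\infty\Phi$.

The diffusion on $(0,\infty)$ killed at zero has Green kernel $2\min(x,y)/D(y)$, of finite trace. Hence $P(T_0>t)$ is a sum of decaying exponentials with nonnegative coefficients. The coefficient of the slowest one, $e^{-\Lambda t}$, is positive because the ground state is positive. This proves the large-time law, and shows that $\Phi$ and $-\Phi'$ are decreasing.

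The test function $\min(x,1)$ and the trace give
$$
2\int_1^\infty\frac{dx}{D}\le\frac1\Lambda\le2\int_0^\infty\frac{x\,dx}D .
$$
Since $G(y)\asymp1/(1+y)$, we have $1/D\asymp e^{-x}+ze^{-x/2}$ for $x\ge0$. Both bounds are thus of order $1+z$.

Let $\xi$ be a standard normal variable. Brownian scaling gives $P_{y\sqrt t}(T_0\le t)\to P(\sqrt{D(0)}\,|\xi|>|y|)$ as $t\to0$. By (13) and the strong Markov property, $P_x(T_0\le t)\le2\exp(-c\min(x^2,1)/t)$. Dominated convergence yields
$$
P(T_0\le t)\sim\frac2Z\sqrt{\frac{2t}{\pi D(0)}} .
$$
Since $\Phi$ and $-\Phi'$ are monotone, the monotone density theorem allows us to differentiate this relation twice. ∎

In sweeps, the cut-off time $t_*/\Lambda$ is of order $(L^2e^{4\beta J}+L^3e^{2\beta J})/(\beta\alpha)^2$. The second term is the $L^3/\alpha^2$ law observed in [3].

The volatility $\sigma_t=\sqrt{D(x_t)}$ and the trading volume are both strictly increasing functions of $|x_t|$. Their covariance is therefore positive. It remains nonnegative at every lag. Indeed, $|x_t|$ is a one-dimensional diffusion, so $E[\,|x_t|\mid x_0]$ is nondecreasing in $|x_0|$.

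### 4.2 Fat tails and volatility clustering

Put $r_\tau=x_\tau-x_0$. The corresponding log-return is $\lambda r_\tau/\kappa$.

**Proposition 7.** *For $\rho\le1$, $P(|r_\tau|>\rho)\le C\tau/\rho^2$. If $\rho\to0$ and $\rho^2/\tau\to\infty$, then*
$$
P(|r_\tau|>\rho)\sim A\tau/\rho^2 .
$$

*Proof.* Put $v=\rho^2/\tau$. Since $(\ln D)'$ is bounded, (13) gives
$$
P_x(|r_\tau|>\rho)\le C\min\{1,(D(x)/v)^2\}.
$$
With (12), this proves the upper bound. It also shows that starting points with $D/v\notin[\delta,1/\delta]$ contribute at most $C\delta/v$.

Suppose now that $D(x_0)=av$ with $a\in[\delta,1/\delta]$. On distances of order $\rho$, the ratio $D/D(x_0)$ tends to one. So $r_\tau/\rho$ converges in law to $\sqrt a\,\xi$, uniformly in $a$. By (12), $v$ times the law of $D/v$ converges on this interval to $A\,da/a^2$. Letting $\delta\to0$, we obtain
$$
vP(|r_\tau|>\rho)\to A\int_0^\infty P(a\xi^2>1)\frac{da}{a^2}=A\,E\xi^2=A. \qquad ∎
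$$

The exponent is thus $2$ for every $z$. At fixed $\tau$ the far tail is at most exponential, since $|r_\tau|\le|x_0|+|x_\tau|$. A fit that reaches into this cut-off can give a steeper slope, which may account for the value $2.3$ in [2].

For large $|x|$, the volatility approximately obeys an equation of the class that Kaulakys, Ruseckas and coworkers introduced to model $1/f$ noise and bursts [11, 12]. Here that equation arises from the spin dynamics. The next result is the form that $1/f$ noise takes in the time domain.

**Proposition 8.** *As $t\to0$, $\operatorname{Cov}(\sigma_0,\sigma_t)=A\ln(1/t)+O(1)$.*

*Proof.* Choose $\ell>0$ with $D(\ell)=1/t$. Write $\sqrt D=f_1+f_2$, where $f_1=\min(\sqrt D,t^{-1/2})$. By (12), $Ef_1^2=A\ln(1/t)+O(1)$. By (14) and (12), $E(f_1(x_t)-f_1(x_0))^2\le C$. Hence
$$
E[f_1(x_0)f_1(x_t)]=A\ln(1/t)+O(1).
$$
The mixed terms are at most $t^{-1/2}Ef_2\le C$, and $E\sigma_0$ is finite. It remains to bound $E[f_2(x_0)f_2(x_t)]$.

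Put $Q(g)=Eg^2+tE[Dg'^2]$. The interval $[\ell-1,\ell]$ has probability at least $ct$, so it contains a point where $g^2\le CQ(g)/t$. The same is true of its mirror image. Also $\int g'^2dx\le ZQ(g)/t$. Therefore
$$
g(x)^2\le C(1+|x|-\ell)\,Q(g)/t\qquad\text{for }|x|\ge\ell .
$$
On this set $f_2/D\le C\sqrt t\,e^{-\gamma(|x|-\ell)/2}$, and elsewhere $f_2=0$. Integration gives $E[f_2|g|]\le C\sqrt{Q(g)}$.

Take $f=\min(f_2,m)$ and $g=P_tf$, where $P_t$ is the semigroup of (3). The spectral theorem and the inequality $(1+2s)e^{-2s}\le2e^{-s}$ give $Q(g)\le2E[fP_tf]$. Thus $E[fP_tf]\le C\sqrt{E[fP_tf]}$, so $E[fP_tf]$ is bounded uniformly in $m$ and $t$. Let $m\to\infty$. ∎

### 4.3 Volatilities at different time-scales

We can now compute the scaling function $\phi$ of [2], defined by $E|r_\tau|^q=\tau^{\phi(q)+o(1)}$ as $\tau\to0$.

**Proposition 9.** *We have $\phi(q)=\min(q/2,1)$. More precisely, as $\tau\to0$,*
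$$
E|r_\tau|^q\asymp\begin{cases}\tau^{q/2},&0<q<2,\\ \tau\ln(1/\tau),&q=2,\\ \tau,&q>2.\end{cases}
$$

*Proof.* By Proposition 7, $P(|r_\tau|>\rho)\ge A\tau/(2\rho^2)$ for $C\sqrt\tau\le\rho\le1/C$. Integrating against $q\rho^{q-1}d\rho$ gives all three lower bounds.

For $q>2$, let $f(x)$ be $x$ truncated to $[-\ell,\ell]$, where $D(\ell)=1/\tau$. Then $E|x_0-f(x_0)|^q\le C\tau$. By (14),
$$
E|f(x_\tau)-f(x_0)|^q\le C\tau^{q/2}\int_0^\ell D^{q/2-1}dx\le C\tau .
$$
This proves the upper bound for $q>2$. For $q\le2$, Proposition 7 gives
$$
E|r_\tau|^q\le\tau^{q/2}+C\tau\int_{\sqrt\tau}^1\rho^{q-3}d\rho+Er_\tau^4,
$$
and the case $q=4$ bounds the last term. ∎

## 5 Concluding remarks

We have derived a closed price equation for the striped phase of the lattice spin market. Its volatility is set by the number of kinks on the two interfaces, and grows exponentially with the trading volume. The absence of drift makes the stationary density inversely proportional to the squared volatility. This fixes the tail exponent at $2$ and leads to logarithmic volatility clustering and to the scaling function $\min(q/2,1)$. The durations have exponent $3/2$, with a cut-off whose dependence on all four parameters is determined up to constants.

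The results are limit theorems under (1), for a market that starts striped. They do not describe the formation of stripes or the disordered episodes at $\alpha|M|$ of order $J$, which lie beyond the range $|M|=O(1/\kappa)$ of the limit. The parameters of [2] give $L\sqrt\varepsilon\approx1.85$ and $L^3\varepsilon/\kappa^2\approx0.05$, but $\kappa/L\approx0.8$ is not small, so comparison with those simulations is only indicative. The case of $\kappa$ comparable to $L$, and the stationary law of the full lattice model, remain open.
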